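\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\mathrm{ord}_p}
\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\QQ}{\bar{\mathbb Q}_\ell}
\newcommand{\R}{\mathrm R}
\newcommand{\HH}{\mathrm H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\FF}{{\mathcal F}}

\title[Moment zeta functions in every characteristic]{Moment Zeta Functions of Toric Calabi-Yau Hypersurfaces in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix an integer $n\geq 2$ and a finite field $\Fq$ of characteristic $p$. This paper is about the pencil
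$$X_\lambda:\ x_1+\cdots+x_n+\frac{1}{x_1\cdots x_n}=\lambda,\qquad \lambda\in\AAA^1,$$
of hypersurfaces in $\GG_m^n$, an affine model of the mirror of the Dwork family. Its moments and moment zeta functions are
$$N_d(k)=\sum_{\lambda\in\F_{q^k}}\#X_\lambda(\F_{q^{dk}}),\qquad
Z_d(\AAA^1,X_\lambda)=\exp\Big(\sum_{k\geq1}\frac{N_d(k)}{k}T^k\Big).$$
Since $N_1(k)=(q^k-1)^n$, we always take $d\geq 2$.

Moment zeta functions of general families were studied by Fu and Wan \cite{fw0}. For this pencil, Rojas-Le\'on and Wan \cite[Theorem 1.1]{rw} factored $Z_d$ into trivial factors and pure polynomials of known degree, under the hypothesis $p\nmid n+1$. The later statement in \cite{lect} assumes that $n+1$ divides $q-1$. When $p$ divides $n+1$, the $n+1$ singular fibres merge into one, and the cohomology of the family is wildly ramified there. For this case \cite{rw} gives the breaks, the geometric monodromy group and the zeta function of $X_0$, but not $Z_d$. If $n+1$ is a power of $p$, the relevant sheaf is geometrically a Kloosterman sheaf. Symmetric powers of those are treated by Fu and Wan \cite{fw}; see also the recent work of Gao \cite{gao}.

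We determine the factorization of $Z_d$ with no hypothesis on $p$ or $q$. We also remove all the cancellation in its non-trivial factor that takes place at the level of sheaves, and we bound from below the number of zeros and poles that survive.

Put $w=d(n-1)$ and $r=[n/2]$. Write $n+1=p^am$ with $p\nmid m$, and put $W=m(p^a-1)$. Define $\delta_d$ by the following table, and set $\delta_d=0$ for the values of $d$ not listed.
$$\begin{array}{l|l|r}
\text{case}&\text{values of }d&\delta_d\\ \hline
n\text{ even}& d\text{ even and }d\leq n&-1\\
n\text{ odd},\ p\nmid n+1& d\text{ even}&1\\
n\text{ odd},\ p\mid n+1,\ (p,n)\neq(2,5),(2,7)& d\text{ even or }d\geq n&1\\
(p,n)=(2,5)&\text{all }d&1\\
(p,n)=(2,7)& d\neq 4,5&1
\end{array}$$

The singular fibres contribute a factor $B_d(T)$. If $p\nmid n+1$, let $Z(\mu_{n+1},T)$ be the zeta function of the finite scheme $x^{n+1}=1$ over $\Fq$. With $(\frac{q}{n+1})$ the Jacobi symbol, put
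$$B_d(T)=\begin{cases}
Z\big(\mu_{n+1},(\tfrac{q}{n+1})^d\,q^{\frac{d(n-2)}2+1}T\big)& n\text{ even},\\
Z(\mu_{n+1},q^{w/2}T)^{-1}& n\text{ odd},\ d\text{ even},\\
1& n\text{ and }d\text{ odd}.
\end{cases}$$
Now let $p\mid n+1$. If $w$ is odd, put $B_d(T)=1$. Suppose that $w$ is even. For a power $Q$ of $q$, let $\langle i\rangle=(Q^i-1)/(Q-1)$ and $c=\gcd(m,Q-1)$, and put
\begin{equation}\label{b}
b(Q)=c\sum_{\zeta}\zeta^{(n+1)\langle d\rangle/2},
\end{equation}
the sum being over the $\zeta\in\bar\F_p$ with
$$\zeta^{W/c}=1,\qquad \zeta^{\langle0\rangle}+\zeta^{\langle1\rangle}+\cdots+\zeta^{\langle d-1\rangle}=0.$$
Such a $\zeta$ satisfies $\zeta^{\langle d\rangle}=1$. So every term is $1$ for odd $n$ and $\pm1$ for even $n$, and we add the terms as integers. Let $\kappa$ be the order of $q$ modulo $W$ for odd $n$, and modulo $2W$ for even $n$. Put
$$B_d(T)=\prod_{e\mid\kappa}\big(1-(\varepsilon q^{w/2}T)^e\big)^{c_e},\qquad
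\text{where }\sum_{e\mid k}e\,c_e=b(q^k)\text{ for all }k\mid\kappa.$$
Here $\varepsilon=(-1)^{(q-1)d(n+1)/4}$ for odd $p$. For $p=2$ we take $\varepsilon=-1$ if $a=2$, $d$ is odd and $q$ is not a square, and $\varepsilon=1$ otherwise.

\begin{thm}\label{main}
For every prime power $q$ and all $n,d\geq2$,
$$Z_d(\AAA^1,X_\lambda)^{(-1)^{n-1}}=P_d(T)B_d(T)S_d(T).$$
The trivial factor $S_d(T)$ equals
$$\frac{(1-q^{\frac w2}T)^{\frac{1-(-1)^n}{2}-\delta_d}}{(1-q^{\frac w2+1}T)^{\delta_d}}
\prod_{i=0}^{r-1}\frac{1-q^{di}T}{1-q^{di+1}T}
\prod_{i=0}^{n-1}(1-q^{di+1}T)^{(-1)^{i+1}\binom n{i+1}}.$$
The non-trivial factor is
$$P_d(T)=\prod_{i=1}^{J}P_{E_i}(T)^{\epsilon_i},\qquad J\leq n,\quad\epsilon_i=\pm1,$$
where the $E_i$ are pairwise non-isomorphic geometrically irreducible sheaves. Each $P_{E_i}(T)$ lies in $1+T\Z[T]$, is pure of weight $w+1$, and has the degree given in Theorem \ref{degree}. The sum $D$ of these degrees satisfies
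$$D\leq \frac{2^{n-1}(d+r)^{2r-1}}{(2r-1)!}\cdot
\begin{cases}n& p\nmid n+1,\\ (p^a-1)^{-1}& p\mid n+1.\end{cases}$$
\end{thm}

\begin{cor}\label{estimate}
For every $k\geq1$, with $Q=q^k$,
$$\Big|N_d(k)-\frac{(Q^d-1)^n-(-1)^n}{Q^{d-1}}-|\delta_d|\,Q^{\frac w2+1}\Big|
\leq D\,Q^{\frac{w+1}2}+(2n+2)Q^{\frac w2}.$$
\end{cor}

Thus, when $p\mid n+1$, odd moments can have a secondary main term.

The theorem also adds to what is known for $p\nmid n+1$. The degrees of the polynomials used in \cite{rw} grow like $d^{n-1}$, whereas $D=O(d^{n-2})$ for odd $n$. Moreover, two terms of \cite[Theorem 1.1]{rw} need correction. First, for even $n$ and $d$ the exponent $\delta_d$ vanishes once $d>n$. Second, the factor $B_d$ is missing there; in \cite{lect} the singular fibres do contribute, through an unevaluated alternating product. For instance, for $n=d=2$ and $q=4$ one counts $N_2(1)=45$, while the formula without $B_2$ would give $|N_2(1)-73|\leq16$.

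Different $P_{E_i}$ may still have roots in common. Let $D_d\leq D$ be the number of zeros and poles of $P_d(T)$ written in lowest terms. It differs from the total degree of $Z_d$ by an amount bounded independently of $d$.

\begin{thm}\label{lower}
Fix any $q$ and $n$. Then $D_d\to\infty$ as $d\to\infty$. There is a constant $C=C(q,n)$ such that for all integers $N\geq1$ and $X\geq N^2$,
$$\#\{d\leq X:\ D_d\leq N\}\leq C\,N^2\log(2X/N^2).$$
In particular, if $\eta(d)\to0$, then $D_d>\eta(d)\sqrt d$ for a set of $d$ of density one.
\end{thm}

We do not determine the exact order of growth of $D_d$.

Here is an outline of the method. We start from the sheaf $\FF$ of \cite{rw}, whose relation to Kloosterman sums is due to Katz (see \cite{k2}). For $p\mid n+1$, its geometric monodromy at $0$ has the shape familiar from Katz's hypergeometric sheaves \cite{esde}. We need the action of the whole decomposition group, and we obtain it from Laumon's stationary phase principle; the corresponding result for Kloosterman sheaves is in \cite{fw}. We then decompose the Adams operation by Brauer's rule and compute its local factors directly. For Theorem \ref{lower} we interpolate Hankel determinants $p$-adically in $d$ and evaluate them at characters of finite order. The use of such characters follows the $T$-adic method of C.~Liu and Wan \cite{cl}, and the work of R.~Liu and Wan \cite{rl} on the non-rationality of unit root $L$-functions.

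Section 2 describes the monodromy at the singular fibres. Section 3 proves Theorem \ref{main} and its corollary, and Section 4 proves Theorem \ref{lower}.

\section{The local monodromy via stationary phase}

Fix a prime $\ell\neq p$ and a non-trivial additive character $\psi$ of $\F_p$, extended to finite fields by the trace. Let $\sigma:\GG_m^n\to\AAA^1$ be the Laurent polynomial of the pencil. Put $\Sigma=\{(n+1)\zeta:\zeta^{n+1}=1\}$ and $U=\AAA^1-\Sigma$, so that $\Sigma=\{0\}$ if $p\mid n+1$. At a closed point $x$ we write $D_x$, $I_x$ and $F_x$ for the decomposition group, the inertia group and a geometric Frobenius, and $q_x=q^{\deg x}$. We use the following results.

\begin{thm}[{\cite[Theorem 2.1 and Proposition 2.8]{rw}}]\label{rw}
There is a smooth geometrically irreducible $\QQ$-sheaf $\FF$ on $U$, of rank $n$ and pure of weight $n-1$, with the properties below. We extend it to $\AAA^1$ by direct image and call its generic fibre $V$.

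(a) There is a map $\R\sigma_!\QQ\to\FF[1-n]$ whose cone has geometrically constant cohomology sheaves. For $\lambda\in\F_Q$,
$$\#X_\lambda(\F_Q)=\frac{(Q-1)^n-(-1)^n}{Q}+(-1)^{n-1}\Tr(F_Q|\FF_\lambda).$$

(b) There is a perfect $(-1)^{n-1}$-symmetric pairing $V\times V\to\QQ(1-n)$.

(c) $I_\infty$ acts unipotently with one Jordan block, $F_\infty$ has eigenvalues $1,q,\ldots,q^{n-1}$, and $L(\AAA^1,\FF,T)=1-T$.

(d) If $p\nmid n+1$ and $t\in\Sigma$, then $I_t$ acts tamely. A generator acts as a transvection for even $n$ and as a reflection for odd $n$.

(e) If $p\mid n+1$, then $V=V^{I_0}\oplus V'$, with $V'$ totally wild of dimension $W$.

(f) The geometric monodromy group $G$ is, in the five cases of the table and in that order, $Sp(n)$, $O(n)$, $SO(n)$, the image $SO(3)$ of $SL(2)$ in $\Sym^4$, and $G_2$.
\end{thm}

By (a), the characteristic polynomials of Frobenius on $\FF$ have integer coefficients.

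We call a quadratic form non-degenerate if its polar bilinear form is. Let $\Theta$ be such a form over $\F_Q$ in an even number $N$ of variables. Its sign $\epsilon$ is $1$ if it is split and $-1$ if not. For $x\in\F_Q^\star$,
\begin{equation}\label{quad}
\sum_u\psi(x\Theta(u))=\#\Theta^{-1}(0)-\#\Theta^{-1}(x)=\epsilon Q^{N/2}.
\end{equation}
If $\Theta$ is the reduction of a form over $\Zp$ with polar determinant $\Delta$, then it is split over $\F_p$ exactly when $(-1)^{N/2}\Delta$ is a square in $\Zp$. This holds for $p=2$ too.

\begin{lem}\label{phase}
Let $f$ be a regular function on a smooth affine variety $Y$ of dimension $N\geq2$ over a finite field. Suppose that at a rational point $y$ the Taylor expansion of $f$ begins with a non-degenerate quadratic form $\Theta$.

(1) The vanishing cycles at $0$ of $\R\Theta_!\QQ$ are a direct summand of those of $\R f_!\QQ$.

(2) As a representation of the decomposition group at $x=\infty$, the rank one sheaf $x\mapsto\HH^N_c(\AAA^N,\LL_{\psi(x\Theta)})$ is a Jordan-H\"older constituent of $x\mapsto \HH^N_c(Y,\LL_{\psi(xf)})$.
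\end{lem}

{\bf Proof.} Choose an open immersion $j:Y\to\bar Y$ such that $f$ extends to a proper map $\bar Y\to\AAA^1$. The vanishing cycles of $\R f_!\QQ$ are the cohomology of $\R\Phi(j_!\QQ)$ on the fibre over $0$. The map $f$ is smooth on a punctured neighbourhood of $y$, so $y$ is isolated in the support of this complex. Its stalk at $y$ is therefore a direct summand.

In local coordinates write $f=\Theta_u(u)$, where $\Theta_u$ is a quadratic form with coefficients depending on $u$ and $\Theta_0=\Theta$. The scheme of isometries between two non-degenerate forms is smooth. By Hensel's lemma, $f=\Theta$ in suitable \'etale coordinates at $y$. So the stalk at $y$ is the same as that of $\Theta$ at the origin. For $\Theta$ there is no other contribution: the family $\Theta(u)=cu_0^2$ in $\PP^N$ is smooth along $u_0=0$, and this divisor is smooth over the $c$-line. This proves (1).

By Laumon's stationary phase theorem \cite[2.3.3.1 and 2.4.3]{laumon}, the constituents of break $<1$ at infinity of $x\mapsto\HH_c^N(Y,\LL_{\psi(xf)})$ are the local Fourier transforms of the constituents of the vanishing cycles of $\R f_!\QQ$ at $0$ in degree $N-1$. The same holds for $\Theta$. The sheaf attached to $\Theta$ is tame, because it becomes geometrically constant after $x\mapsto x^2$. Hence (2) follows from (1).\hfill$\Box$

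\begin{prop}\label{sign}
Let $n$ be even, $p\nmid n+1$ and $t\in\Sigma$. Then $F_t$ acts on the line $V/V^{I_t}$ by $(\frac{q_t}{n+1})q_t^{n/2}$.
\end{prop}

{\bf Proof.} Over the residue field of $t=(n+1)\zeta$, scaling the variables by $\zeta$ reduces us to $t=n+1$. With $x_i=1+u_i$, the expansion of $\sigma-t$ begins with $\Theta=\sum_{i\leq j}u_iu_j$, of polar determinant $n+1$. By quadratic reciprocity, $(-1)^{n/2}(n+1)$ is a square in $\Zp$ if and only if $(\frac p{n+1})=1$. So $\Theta$ has sign $(\frac{q_t}{n+1})$. Its vanishing cycles form an unramified line in degree $n-1$ \cite[Expos\'e XV]{sga7}, on which Frobenius acts by the number \eqref{quad}. By Lemma \ref{phase}(1) and Theorem \ref{rw}(a), this line is $V/V^{I_t}$.\hfill$\Box$

\bigskip

For the rest of the section let $p\mid n+1$. Put $h=p^a-1$ and $K=\Fq((\lambda))$, and let $I_0^+\subset I_0$ be the wild inertia group. Choose $\xi_0$ with $\xi_0^h=m/\lambda$, and put
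$$\Xi=\mu_W\xi_0=\{\xi\in K^{\rm sep}:\xi^W=(m/\lambda)^m\}.$$
For $\xi\in\bar\F_p\xi_0$, let $\theta_\xi$ be the character of the Galois group of $K(\xi)$ obtained from $\LL_{\psi(-mx)}$ by setting $x=\xi$. It is the Artin-Schreier character of $y^p-y=-m\xi$. If $\xi\neq0$, then $\xi$ has a simple pole in the tame extension of degree $h$ of $\bar\F_p((\lambda))$, so $\theta_\xi|I_0^+$ is non-trivial with break $1/h$. The map $\xi\mapsto\theta_\xi|I_0^+$ is therefore an injective homomorphism on $\bar\F_p\xi_0$. Let $\chi_\xi(g)=g\sqrt\xi/\sqrt\xi$ if $n$ is even (then $p$ is odd), and $\chi_\xi=1$ if $n$ is odd.

\begin{thm}\label{wild}
The space $V'$ is a direct sum of lines $L_\xi$, $\xi\in\Xi$, with $gL_\xi=L_{g\xi}$ for $g\in D_0$. The stabilizer of $\xi$ acts on $L_\xi$ by $\theta_\xi\chi_\xi\gamma^{\deg}$. The constant $\gamma$ is independent of $\xi$, and $\gamma^d=\varepsilon q^{w/2}$ whenever $w$ is even.
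\end{thm}

{\bf Proof.} Let $Y$ be the torus $y_1\cdots y_{n+1}=t^m$, of dimension $n+1$. Put $x_{n+1}=1/(x_1\cdots x_n)$ and detect the equation of $X_\lambda$ by $\sum_t\psi(t(\sum x_i-\lambda))$. For $t\neq0$ substitute $tx_i=y_i^{p^a}$, in the spirit of \cite[Proposition 2.7]{rw}. Since $\psi(y^p)=\psi(y)$, Theorem \ref{rw}(a) gives
\begin{align*}
\sum_{Y(\F_Q)}\psi\Big(\sum y_i-\lambda t\Big)&=Q\,\#X_\lambda(\F_Q)-(Q-1)^n\\
&=(-1)^{n+1}\big(1+Q\,\Tr(F_Q|\FF_\lambda)\big).
\end{align*}
By \cite[7.4 and 7.8]{deligne}, the cohomology of this sum is
$$\R\Gamma_c(\GG_m,[m]^\star\mathrm{Kl}_{n+1}\otimes\LL_{\psi(-\lambda t)})[-n].$$
The sheaf $[m]^\star\mathrm{Kl}_{n+1}$ has breaks $m/(n+1)<1$ at infinity. For $\lambda\neq0$ the tensor product is thus totally wild there, and the cohomology sits in degree $n+1$. By Chebotarev's theorem, the sheaf
$$\mathcal H:\lambda\mapsto\HH_c^{n+1}(Y,\LL_{\psi(\sum y_i-\lambda t)})$$
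has generic semisimplification $\QQ\oplus V(-1)$.

Let $\xi\in\Xi$. Since $\xi^{n+1}=(m\xi/\lambda)^m$, the substitution $y_i\mapsto\xi y_i$, $t\mapsto(m\xi/\lambda)t$ is an automorphism of $Y$ over $K(\xi)$. It changes the phase into $\xi f$, where
$$f=y_1+\cdots+y_{n+1}-mt.$$
So over $K(\xi)$ the sheaf $\mathcal H$ is the pull-back of $x\mapsto\HH_c^{n+1}(Y,\LL_{\psi(xf)})$ by $x=\xi$, and $\xi$ has a pole. At the identity of $Y$ the $u_i=y_i-1$ are local coordinates. Expanding $t=\prod(1+u_i)^{1/m}$ gives $f=-m+\Theta+\cdots$, with
$$\Theta=\frac1m\Big(\frac{m-1}2\sum_iu_i^2-\sum_{i<j}u_iu_j\Big).$$
This form is defined over $\Zp$, and its polar determinant is the unit $1-(n+1)/m=1-p^a$. So Lemma \ref{phase}(2) applies to $f+m$. It shows that over $K(\xi)$ the sheaf $\mathcal H(1)$ has as a constituent the pull-back of the rank one sheaf whose trace function over $\F_Q$ is
$$x\mapsto(-1)^{n+1}Q^{-1}\psi(-mx)\sum_u\psi(x\Theta(u)).$$

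For odd $n$, \eqref{quad} shows that this constituent is $\theta_\xi\gamma^{\deg}$ with $\gamma=\epsilon q^{(n-1)/2}$, where $\epsilon$ is the sign of $\Theta$ over $\Fq$. The sign is governed by $(-1)^{(n+1)/2}(1-p^a)$. For odd $p$ we get $\epsilon=(-1)^{(q-1)(n+1)/4}$. For $p=2$ the governing number is $1$ modulo $8$, unless $a=2$, when it is $-3$. In both cases $\epsilon^d=\varepsilon$.

For even $n$, let $\chi$ be the quadratic character of $\Fq$ and $\mathfrak g$ its Gauss sum. Diagonalizing $\Theta$ gives $\sum_u\psi(x\Theta(u))=\chi(2x)\mathfrak g^{n+1}$, and likewise over extensions. The constituent is therefore $\theta_\xi\chi_\xi\gamma^{\deg}$ with $\gamma=\chi(2)(-\mathfrak g)^{n+1}/q$. Then $\gamma^2=\chi(-1)q^{n-1}$, which gives the stated value of $\gamma^d$ for even $d$.

In particular, the $W$ distinct non-trivial characters $\theta_\xi$ of $I_0^+$ all occur in $V'$, which has dimension $W$. Their eigenspaces $L_\xi$ are lines with the required properties.\hfill$\Box$

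\begin{cor}\label{gamma}
The image of $I_0$ in $GL(V)$ is $\Gamma=A\rtimes\langle\tau\rangle$, where $A$ is the additive group of $\F_p(\mu_W)$. On $V'$, an element $u\in A$ has the eigenvalues $\psi(u\zeta)$, $\zeta\in\mu_W$, and $\tau$ has characteristic polynomial $(X^h-(-1)^{n+1})^m$. If $h\nmid i$, every element of $A\tau^i$ is conjugate to $\tau^i$.
\end{cor}

{\bf Proof.} The $\theta_\xi$ generate a group of characters of $I_0^+$ isomorphic to $A\xi_0$. The image of $I_0^+$ is its dual, which the trace identifies with $A$. Let $\tau$ be an element of order prime to $p$ lifting a generator of tame inertia. It multiplies each $\xi$ by one generator $\omega$ of $\mu_h$, and so permutes the $L_\xi$ in $m$ cycles of length $h$. We have $\chi_\xi(\tau^h)=(-1)^{n+1}$, and $\theta_\xi(\tau^h)=1$ because the order of $\tau$ is prime to $p$. Finally, $\tau^i$ acts on $A$ by $\omega^{-i}$, and $1-\omega^{-i}$ is invertible if $h\nmid i$.\hfill$\Box$

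\section{$L$-functions of the Adams operations of $\FF$}

Now $p$ is arbitrary again. The identity component $G^0$ of $G$ acts irreducibly on $V$ and has no outer automorphisms. Its normalizer in $GL(V)$ is therefore $\hat G=\GG_m\cdot G^0$, and $\pi_1(U)$ acts through $\hat G$. Every $G^0$-summand $E$ of $V^{\otimes d}$ thus defines a smooth sheaf on $U$, pure of weight $w$. Write $\chi_E$ for its character and $j:U\to\PP^1$ for the inclusion, and put
$$P_E(T)=\det\big(1-FT\mid\HH^1(\PP^1_{\bar\F_q},j_\star E)\big).$$
Below, CT means the constant term in $z$, and a semisimple element of $G$ is denoted by its eigenvalues on $V$. Put
$$\nu_\infty=\mathrm{CT}\,(1+z)\chi_E(z^{n-1},z^{n-3},\ldots,z^{1-n}).$$
For $p\nmid n+1$ put
$$\nu_1=\begin{cases}\mathrm{CT}\,(1+z)\chi_E(z,z^{-1},1,\ldots,1)&n\text{ even},\\
\frac12\big(\dim E+\chi_E(-1,1,\ldots,1)\big)&n\text{ odd}.\end{cases}$$
For $p\mid n+1$ put $\nu_A=|A|^{-1}\sum_{u\in A}\chi_E(u)$ and
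$$\nu_0=\frac1{2h}\Big(\nu_A+\frac1{|A|}\sum_{u\in A}\chi_E(u\tau^h)+\sum_{0<i<2h,\ i\neq h}\chi_E(\tau^i)\Big).$$
These numbers are explicit, by Corollary \ref{gamma} and the Weyl character formula. (For $(p,n)=(2,5)$, $\Gamma$ is the Klein four-group in $SO(3)$.)

\begin{thm}\label{degree}
Let $\delta=\dim E^G$. Then
$$L(\PP^1,j_\star E,T)=\frac{P_E(T)}{(1-q^{w/2}T)^\delta(1-q^{w/2+1}T)^\delta}.$$
The polynomial $P_E$ lies in $1+T\Z[T]$ and is pure of weight $w+1$, and
$$\deg P_E=2\delta-\nu_\infty+\begin{cases}n\dim E-(n+1)\nu_1& p\nmid n+1,\\[2pt]
\dfrac{\dim E-\nu_A}{p^a-1}-\nu_0& p\mid n+1.\end{cases}$$
\end{thm}

Taking $E=\Sym^{d-b}V\otimes\wedge^bV$ extends the degree formula of \cite[Theorem 3.10]{rw} to all $p$.

\medskip

{\bf Proof.} Since $G$ is reductive, $\HH^0=E^G$ and $\HH^2=E^G(-1)$. The eigenvalues on $E^G$ have weight $w$, and they are powers of $q$ by Theorem \ref{rw}(c). This gives the denominator. Purity is Deligne's theorem \cite[3.2.3]{weilii}.

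By the Euler-Poincar\'e formula,
$$\deg P_E=2\delta-\chi_c(U)\dim E+\sum_{x}\big(\mathrm{Sw}_xE-\dim E^{I_x}\big),$$
summed over the geometric points outside $U$. Here $\chi_c(U)$ is $-n$ if $p\nmid n+1$ and $0$ otherwise. A unipotent element lies in the image of a homomorphism from $SL(2)$. Its invariants have dimension equal to the number of irreducible $SL(2)$-summands, that is, the number of weights equal to $0$ or $-1$. Thus $\dim E^{I_\infty}=\nu_\infty$, and $\dim E^{I_t}=\nu_1$ at the tame points $t\in\Sigma$, the case of a reflection being clear. If $p\mid n+1$, every non-trivial character of $A$ has break $1/h$, so $\mathrm{Sw}_0E=(\dim E-\nu_A)/h$. Averaging $\chi_E$ over $\Gamma$ by means of Corollary \ref{gamma} gives $\dim E^{I_0}=\nu_0$.

Next we show that $\chi_E(F_x^k)$ is rational for $x\in U$. Extending the ground field, we may take $k=1$. For even $n$, the characters of $\hat G=GSp(n)$ are integer polynomials in those of the $\wedge^iV$, the multiplier and its inverse, and we are done. For odd $n$, we have $F_x=\pm q_x^{(n-1)/2}g$ with $g\in G^0$, and $g$ has a rational characteristic polynomial. The $\wedge^iV$ generate the representation rings of $SO(n)$ and of $G_2$, which leaves only $(p,n)=(2,5)$. There, if $t$ is the trace of $g$ in the three-dimensional representation,
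$$\Tr(g|V)=t^2-t-1,\qquad\Tr(g|\wedge^2V)=(t-1)(t^2-t-1).$$
So $t$ is rational provided $\Tr(F_x|V)\neq0$. Exchanging $x_1,\ldots,x_6$ in pairs is an involution of $X_\lambda$ without fixed points when $\lambda\neq0$. Hence the number of points is even, and $\Tr(F_x|V)$ is odd by Theorem \ref{rw}(a).

The eigenvalues of $F_x$ on $E\subset V^{\otimes d}$ are algebraic integers, so $L(U,E,T)\in1+T\Z[[T]]$. By Fatou's lemma it is a quotient of polynomials in $1+T\Z[T]$. The local factors outside $U$ have weights at most $w$ \cite[1.8.1]{weilii}. Hence $P_E$ is the part of weight $w+1$ of $L(U,E,T)$, and it has integer coefficients.\hfill$\Box$

\bigskip

Let $[V]^d$ be the virtual representation of $GL(V)$ with character $g\mapsto\Tr(g^d)$. By Newton's formula it is an integer combination of summands of $V^{\otimes d}$.

\begin{prop}\label{adams}
As a virtual representation of $\hat G$, $[V]^d=\sum_{i=1}^J\epsilon_iE_i$ with $J\leq n$ and $\epsilon_i=\pm1$. The $E_i$ are summands of $V^{\otimes d}$ which are irreducible and pairwise non-isomorphic under $G^0$. Moreover
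$$\sum_i\epsilon_i\dim E_i^G=\delta_d,\qquad\sum_i\dim E_i\leq\frac{2^{n-1}(d+r)^{2r-1}}{(2r-1)!}.$$
\end{prop}

{\bf Proof.} Scalars act on $V^{\otimes d}$ by a single character, so it is enough to decompose under $G^0$. If $(p,n)=(2,5)$, write $V_s$ for the irreducible representation of $SO(3)$ of dimension $s$. Then
$$[V]^d=V_{4d+1}-V_{4d-1}+V_{2d+1}-V_{2d-1}+V_1,$$
and the five terms are distinct since $d\geq2$.

In the other cases let $\rho$ be half the sum of the positive roots, and let $\mathcal A_\nu$ be the alternating sum of $e^\nu$ over the Weyl group. As $\mu$ runs over the $n$ weights of $V$, the sum $\sum e^{d\mu}$ is Weyl invariant, so
$$\sum_\mu e^{d\mu}=\sum_\mu\mathcal A_{\rho+d\mu}/\mathcal A_\rho.$$
By the Weyl character formula \cite{fh}, each term is zero or plus or minus an irreducible character. The non-zero weights have the same length and are proportional to roots. The numbers $h_\mu=2(\rho,\mu)/(\mu,\mu)$ are
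$$\pm2,\pm4,\ldots,\pm n;\qquad\pm1,\pm3,\ldots,\pm(n-2);\qquad\pm1,\pm4,\pm5$$
for $Sp(n)$, $SO(n)$ and $G_2$ respectively. Therefore the numbers
$$|\rho+d\mu|^2-|\rho|^2=d\,(\mu,\mu)(d+h_\mu)$$
are distinct, and different non-zero weights give different characters. The trivial character arises exactly when $d=-h_\mu$. In that case $\rho+d\mu$ is a reflection of $\rho$, and the term is $-1$. The zero weight, present for odd $n$, gives $+1$, and we cancel these two terms if both occur. This yields the decomposition, and the value of $\delta_d$ when $G=G^0$. For $G=O(n)=\pm SO(n)$, note also that $-1$ acts by $(-1)^d$.

For the classical groups the non-zero weights are $\pm e_i$, $1\leq i\leq r$, with $\rho_i=i$ for $Sp(n)$ and $\rho_i=i-\frac12$ for $SO(n)$. The corresponding term has dimension
$$\frac{|\rho_i\pm d|}{\rho_i}\prod_{k\neq i}\frac{|(\rho_i\pm d)^2-\rho_k^2|}{|\rho_i^2-\rho_k^2|}.$$
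The numerator is at most $(d+r)^{2r-1}$. The denominator is $(r-i)!(r+i)!/(2i)\geq(r-i)!(r+i-1)!$ for $Sp(n)$, and $\frac12(r-i)!(r+i-1)!$ for $SO(n)$. The bound follows from $\sum_{i=1}^r\binom{2r-1}{r-i}=2^{2r-2}$. In the two exceptional cases the decomposition arises from that for $SO(n)$ by restriction and cancellation, which does not increase the total dimension.\hfill$\Box$

\bigskip

For a closed point $x$ and a representation $M$ of $D_x$, let $\Delta_x(M)$ be the determinant of $1-F_xT^{\deg x}$ on the virtual space $([M]^d)^{I_x}$. Invariants commute with direct sums. So we may compute it from the decomposition of $[M]^d$ under any reductive group containing the image of $D_x$. Using $GL(M_1)\times GL(M_2)$, we get
$$\Delta_x(M_1\oplus M_2)=\Delta_x(M_1)\Delta_x(M_2).$$
Frobenius semisimplification does not change $\Delta_x$. If $M$ is unramified, then $\Delta_x(M)=\det(1-F_x^dT^{\deg x}|M)$.

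\begin{lem}\label{block}
Suppose that $I_x$ acts on $M$ unipotently with one Jordan block, and that $F_x$ has eigenvalues $\beta,\beta q_x,\ldots,\beta q_x^{s-1}$. Then
$$\Delta_x(M)=\frac{\prod_{0\leq i\leq(s-1)/2}(1-\beta^dq_x^{di}T^{\deg x})}{\prod_{0\leq i<(s-1)/2}(1-\beta^dq_x^{di+1}T^{\deg x})}.$$
\end{lem}

{\bf Proof.} The group $D_x$ acts through scalars times $SL(2)$ in $\Sym^{s-1}$. The character of $[M]^d$ on $SL(2)$ is the sum of $z^e+z^{-e}$ over $e=d(s-1-2i)\geq2$, plus $1$ if $s$ is odd. Now $z^e+z^{-e}$ is the character of $\Sym^e-\Sym^{e-2}$. A constituent $\Sym^e$ has a line of invariants, on which $F_x$ acts by $\beta^dq_x^{(d(s-1)-e)/2}$.\hfill$\Box$

\begin{prop}\label{bad}
In every characteristic,
$$\prod_{t\in\Sigma}\frac{\Delta_t(V)}{\det(1-F_t^dT^{\deg t}|V^{I_t})}=B_d(T),$$
the product being over the closed points of $\Sigma$.
\end{prop}

{\bf Proof.} Unramified summands of $V$ do not affect the quotients. Suppose first that $p\nmid n+1$, so that $\Sigma\cong\mu_{n+1}$. For even $n$, the Frobenius semisimplification of $V$ is the sum of an unramified representation and a block of size $2$. The block has $\beta=(\frac{q_t}{n+1})q_t^{(n-2)/2}$ by Proposition \ref{sign}. By Lemma \ref{block} the quotient is $(1-\beta^dq_tT^{\deg t})^{-1}$. For odd $n$, $V$ is the orthogonal sum of $V^{I_t}$ and a ramified line, whose square is $\QQ(1-n)$ by Theorem \ref{rw}(b). The quotient is $1-q_t^{w/2}T^{\deg t}$ for even $d$, and $1$ for odd $d$. Multiplying over $t$ gives $B_d$.

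Now let $p\mid n+1$. The quotient is $\Delta_0(V')$. If $w$ is odd, then $n$ is even and $d$ is odd. So $\tau^h$ acts on $V'^{\otimes d}$ by $-1$, and $\Delta_0(V')=1$.

Let $w$ be even, and put $M=V'\otimes\gamma^{-\deg}$, a representation with finite image. Let $Q=q^k$, and let $\mathcal C\subset D_0$ be the coset of $I_0$ that acts on $\bar\F_p$ by $c\mapsto c^Q$. The trace of $F_0^{-k}$ on $([M]^d)^{I_0}$ is the average of $\Tr(g^d|M)$ over $g\in\mathcal C$. We show that this average is $b(Q)$.

Only the lines $L_\xi$ with $g^d\xi=\xi$ contribute to the trace. Replace $g$ by $ug$ with $u\in I_0^+$. We have
$$(ug)^d=u\,(gug^{-1})\cdots(g^{d-1}ug^{1-d})\,g^d,\qquad\theta_\xi(g^iug^{-i})=\theta_{g^{-i}\xi}(u).$$
So the contribution of $L_\xi$ is multiplied by $\theta_{\xi'}(u)$, where $\xi'=\sum_{i=0}^{d-1}g^i\xi$. Averaging over $u$ removes it unless $\xi'=0$.

Suppose that $\xi'=0$. This already implies $g^d\xi-\xi=g\xi'-\xi'=0$. Choose $y$ with $y^p-y=-m\xi$. Then $y'=\sum_{i=0}^{d-1}g^iy$ satisfies $y'^p=y'$, so $g^dy-y=gy'-y'=0$. Hence $\theta_\xi(g^d)=1$, and $g^d$ acts on $L_\xi$ by $\chi_\xi(g^d)$.

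Write $g\xi=\zeta\xi$. Then $g^i\xi=\zeta^{\langle i\rangle}\xi$, and $\xi'=0$ is the vanishing condition in \eqref{b}. Applying the same formula to $\sqrt\xi$ when $n$ is even, we find $\chi_\xi(g^d)=\zeta^{(n+1)\langle d\rangle/2}$. If $\xi=\eta\xi_0$ and $g\xi_0=\omega\xi_0$, then $\zeta=\eta^{Q-1}\omega$. As $(\xi,g)$ varies, $(\eta,\omega)$ is uniformly distributed on $\mu_W\times\mu_h$. So $\zeta$ is uniformly distributed on the subgroup of $\mu_W$ of index $c=\gcd(m,Q-1)$. There are $W$ lines, so each $\zeta\in\mu_{W/c}$ gets weight $c$, and the average is $b(Q)$.

Since $b(q^k)$ is an integer and $F_0$ acts with finite order, $b(q^k)$ is also the trace of $F_0^k$. It has period $\kappa$ in $k$. Hence the eigenvalues of non-zero virtual multiplicity are $\kappa$-th roots of unity, and conjugate ones have equal multiplicity. Thus $\Delta_0(M)=\prod_{e\mid\kappa}(1-T^e)^{c_e}$ with integers $c_e$, and comparing traces gives $\sum_{e\mid k}ec_e=b(q^k)$ for $k\mid\kappa$. Finally, passing from $M$ to $V'$ replaces $T$ by $\gamma^dT=\varepsilon q^{w/2}T$.\hfill$\Box$

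\bigskip

{\bf Proof of Theorem \ref{main}.} By Theorem \ref{rw}(a),
$$Z_d(\AAA^1,X_\lambda)^{(-1)^{n-1}}=L(T)\prod_{i=0}^{n-1}(1-q^{di+1}T)^{(-1)^{i+1}\binom n{i+1}},$$
where $L(T)=\prod_{x\in\AAA^1}\det(1-F_x^dT^{\deg x}|V^{I_x})^{-1}$. Comparing Euler factors and using Propositions \ref{adams} and \ref{bad}, we obtain
$$L(T)=\Delta_\infty(V)\,B_d(T)\prod_{i=1}^JL(\PP^1,j_\star E_i,T)^{\epsilon_i}.$$
Lemma \ref{block} with $s=n$ and $\beta=1$ gives $\Delta_\infty(V)$. By Theorem \ref{degree} and Proposition \ref{adams}, the last product is
$$P_d(T)(1-q^{w/2}T)^{-\delta_d}(1-q^{w/2+1}T)^{-\delta_d}.$$
This is the factorization. Each of $\nu_\infty,\nu_0,\nu_1$ is at least $\delta$. So $\deg P_E$ is at most $n\dim E$ if $p\nmid n+1$, and at most $\dim E/(p^a-1)$ otherwise. The bound for $D$ now follows from Proposition \ref{adams}.\hfill$\Box$

\bigskip

{\bf Proof of Corollary \ref{estimate}.} Take the coefficient of $T^k/k$ in the logarithm of the factorization. The last product in $S_d$ and the factor $1-q^{w/2+1}T$ give the two main terms, since $(-1)^{n-1}\delta_d=|\delta_d|$. The factor $P_d$ contributes at most $DQ^{(w+1)/2}$. As $d\geq2$, the rest of $S_d$ contributes at most $(n+1)Q^{w/2}$. So does $B_d$, because $|b(Q)|\leq W$.\hfill$\Box$

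\bigskip

For example, let $p=2$, $n=3$ and $d=2$. Then $\Gamma$ is the tetrahedral group, all the $P_{E_i}$ have degree $0$, and $b(Q)=1$. Hence
$$Z_2(\AAA^1,X_\lambda)=\frac{(1-T)(1-q^2T)(1-q^3T)^2}{(1-qT)^4(1-q^5T)}.$$
For $q=2$ this gives $N_2(1)=19$. Indeed $X_0$ and $X_1$ have $7$ and $12$ points over $\F_4$.

\section{Total degree in terms of Hankel determinants}

In this section, implied constants depend only on $q$ and $n$. Fix embeddings of $\bar{\mathbb Q}$ in $\QQ$ and $\bar{\mathbb Q}_p$. The slope of an eigenvalue $\beta$ of $F_x$ is $\ord\beta/\ord q_x$.

\begin{lem}\label{unit}
There are a dense open set $U_0\subset U$ and a continuous character $\alpha:\pi_1(U_0)\to\Zp^\star$ with the following properties.

(1) For $x\in U_0$, $\alpha(F_x)$ is an eigenvalue of $F_x$ on $V$, and the other $n-1$ eigenvalues are divisible by $p$.

(2) The upper ramification breaks of $\alpha$ modulo $p^j$ are $O(p^j)$.

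(3) Some inertia group has infinite image under $\alpha$.
\end{lem}

{\bf Proof.} On $U$ the slopes lie in $[0,n-1]$ and are symmetric about $(n-1)/2$. The slope $0$ occurs at some point. Otherwise $L(U,\FF,T)$ would be $1$ modulo $p$, whereas by Theorem \ref{rw}(c) it is an integer polynomial vanishing at $T=1$.

Drinfeld and Kedlaya \cite[Theorem 1.3.3]{dk} prove the following for an indecomposable smooth sheaf on a curve with algebraic Frobenius eigenvalues. The slopes are constant on a dense open set $U_0$; the largest of these generic slopes is at least the largest slope at any point; and consecutive generic slopes differ by at most $1$. The generic slopes of $\FF$ are therefore $0,1,\ldots,n-1$.

A constant twist of $\FF$ is irreducible with determinant of finite order. By Abe's theorem \cite{abe}, there is then an overconvergent $F$-isocrystal on $U$ with the same characteristic polynomials as $\FF$. Its slope zero part on $U_0$ has rank one and defines a character $\alpha$ satisfying (1). The values lie in $\Zp^\star$ by Hensel's lemma and Chebotarev's theorem. Kramer-Miller \cite[Theorem 1.2(1)]{km} shows that the character of a rank one first step in the slope filtration of an overconvergent $F$-isocrystal has breaks $O(p^{j/s})$ modulo $p^j$, where $s$ is the gap between the first two slopes. Here $s=1$, which gives (2).

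If (3) fails, some power $\alpha^e$ is unramified on $\PP^1$, so $\alpha^e=c^{\deg}$. The number $c$ is algebraic, and it is a unit at both $p$ and $\ell$. By Chebotarev's theorem, $\det(g^e-c^{\deg g}|V)=0$ for all $g\in\pi_1(U_0)$. Fix $x\in U_0$. By Zariski density, $\det(g^e-c^{\deg x})=0$ for all $g\in F_xG^0$. This coset contains a scalar $z$, and $z^2=q_x^{n-1}$ by Theorem \ref{rw}(b). Then $z^e=c^{\deg x}$ is a $p$-adic unit, a contradiction.\hfill$\Box$

\bigskip

Put $v=1+2p$. Write $\alpha=\omega v^l$, where $\omega$ takes values in the group $\mu$ of roots of unity of $\Zp$, and $l:\pi_1(U_0)\to\Zp$ is a homomorphism. It is enough to prove Theorem \ref{lower} for $d$ in a fixed class $\nu$ modulo $|\mu|$, and we restrict to such $d$. Define
\begin{align*}
L_d(T)&=\prod_{x\in U_0}\det(1-F_x^dT^{\deg x}|V)^{-1}\in\Z[[T]],\\
\LL(z,T)&=\prod_{x\in U_0}\big(1-\omega(F_x)^\nu(1+z)^{l(F_x)}T^{\deg x}\big)^{-1}\in\Zp[[z,T]].
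\end{align*}
The Hankel matrix of size $M$ of a series $\sum a_kT^k$ is $(a_{i+k-1})_{1\leq i,k\leq M}$. Let $H_d$ and $H(z)$ be those of $L_d$ and $\LL$. With $z_d=v^d-1$, Lemma \ref{unit}(1) gives
\begin{equation}\label{cong}
H_d\equiv H(z_d)\pmod{p^d}.
\end{equation}
The total degrees of $B_d$, of $S_d$ and of the Euler factors at $\AAA^1-U_0$ are bounded independently of $d$. So $L_d$ has total degree at most $D_d+C_0$ for a constant integer $C_0$. Its coefficients $a_1,a_2,\ldots$ satisfy a linear recurrence of that order, and hence
\begin{equation}\label{rank}
\mathrm{rank}\,H_d\leq D_d+C_0.
\end{equation}

\begin{lem}\label{artin}
Let $\zeta_j$ have order $p^j$, and let $e=\ord q$. For large $j$ there is a size $M_j\asymp p^j$ for which
$$\ord\det H(\zeta_j-1)\leq eM_j^2.$$
\end{lem}

{\bf Proof.} The series $\LL(\zeta_j-1,T)$ is the $L$-function on $U_0$ of the character $\omega^\nu\zeta_j^l$, which has finite order. Its Swan conductors are $O(p^j)$ by Lemma \ref{unit}(2). By Lemma \ref{unit}(3), there are a point $x$ and a constant $j_0$ such that its order on $I_x$ is divisible by $p^{j-j_0}$ for large $j$. In a local field of characteristic $p$ we have $(1+\mathfrak m)^{p^i}\subset1+\mathfrak m^{p^i}$. By class field theory, the Swan conductor at $x$ is therefore at least $p^{j-j_0-1}$.

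The $L$-function is thus a polynomial, and by the Euler-Poincar\'e formula its degree is $M_j\asymp p^j$. Its reciprocal roots are algebraic integers $\beta$ with $\beta\bar\beta\in\{1,q\}$, so its leading coefficient $c$ divides $q^{M_j}$. The Hankel matrix of size $M_j$ has $c$ along the antidiagonal and zeros below it. Its determinant is $\pm c^{M_j}$.\hfill$\Box$

\bigskip

{\bf Proof of Theorem \ref{lower}.} Given $N$, choose $j$ as in Lemma \ref{artin} with $M=M_j\geq2(N+C_0)$ and $p^j\asymp N$. All Hankel matrices now have size $M$. By \eqref{rank}, $H_d$ has corank at least $M/2$ whenever $D_d\leq N$.

Suppose that $D_d\leq N$ for infinitely many $d$. The number $\det H_d$ is a fixed polynomial in the $d$-th powers of finitely many Frobenius eigenvalues, so it is a linear recurrence sequence in $d$. By the Skolem-Mahler-Lech theorem \cite{lech}, such a sequence with infinitely many zeros vanishes on an infinite arithmetic progression, which we may take inside the class $\nu$. Let $d$ be a term of the progression and $s$ its difference. Apply \eqref{cong} to $d+sp^i$ and let $i\to\infty$. We get $\det H(z_d)=0$. So $\det H(z)\in\Zp[[z]]$ has infinitely many zeros, and it vanishes identically by Weierstrass preparation. This contradicts Lemma \ref{artin}. Hence $D_d\to\infty$.

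For the quantitative statement put
$$K=2eM\varphi(p^j)+1,\qquad R=K\big(4+\log_p(1+X/K)\big),$$
where $\varphi$ is Euler's function. We claim that fewer than $K$ values of $d$ satisfy $D_d\leq N$ and $R+eM^2+1\leq d\leq X$. Since $K\asymp M^2\asymp N^2$, the claim gives the bound in the theorem.

Suppose that $d_1,\ldots,d_K$ are distinct values of this kind. For given $i$ and $s$, at most $\min(K,X/p^s)$ of the other $d_k$ are congruent to $d_i$ modulo $p^s$. Also $\ord(z_{d_i}-z_{d_k})\leq2+\ord(d_i-d_k)$. Therefore
$$\sum_{k\neq i}\ord(z_{d_i}-z_{d_k})\leq2K+\sum_{s\geq1}\min(K,X/p^s)\leq R.$$
Consider the matrix
$$H'(z)=H(z)+\sum_{i=1}^K\big(H_{d_i}-H(z_{d_i})\big)\prod_{k\neq i}\frac{z-z_{d_k}}{z_{d_i}-z_{d_k}}.$$
By \eqref{cong} and the last estimate, it has entries in $\Zp[[z]]$ and is congruent to $H(z)$ modulo $p^{eM^2+1}$. By Lemma \ref{artin},
$$\ord\det H'(\zeta_j-1)\leq eM^2.$$
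On the other hand, $H'(z_{d_i})=H_{d_i}$ has corank at least $M/2$, so $\det H'$ vanishes to order at least $M/2$ at each $z_{d_i}$. By Weierstrass division, $\det H'$ is divisible in $\Zp[[z]]$ by $\prod_i(z-z_{d_i})^{\lceil M/2\rceil}$. Since $\ord(\zeta_j-1-z_{d_i})\geq1/\varphi(p^j)$, we get
$$\ord\det H'(\zeta_j-1)\geq\frac{KM}{2\varphi(p^j)}>eM^2.$$
This contradiction proves the claim.

Finally, for fixed $0<\eta<1$ take $N=[\eta\sqrt X]$. The set of $d$ with $D_d\leq\eta\sqrt d$ then has upper density at most $C\eta^2\log(2/\eta^2)$, which tends to $0$ with $\eta$. This proves the last assertion.\hfill$\Box$

\end{document}
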